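\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathbb F}

\title{A short proof of the Alon--Shikhelman theorem\\ on graphs with a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $ex(n,T,H)$ for the largest number of copies of $T$ that an $n$-vertex
graph can have without containing $H$. Alon and Shikhelman proved that
$ex(n,T,H)=\Theta(n^{m})$, for an explicit integer $m=m(T,H)$, when $T$ and $H$
are trees, and Letzter extended this to all graphs $T$. We give a short,
self-contained proof of both results, with explicit constants. It consists of one
extremal choice of a family of copies of $T$, followed by a random walk on that
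family. We also include short proofs of the other two principal results of Alon
and Shikhelman, on $ex(n,K_m,K_{s,t})$ and $ex(n,K_3,C_5)$.
\end{abstract}

\section{Introduction}

Given graphs $T$ and $H$ without isolated vertices, the generalized Tur\'an
number $ex(n,T,H)$ is the largest number of subgraphs isomorphic to $T$ in an
$n$-vertex graph with no subgraph isomorphic to $H$. Its systematic study began
with the paper of Alon and Shikhelman \cite{AS}; the later literature is surveyed
in \cite{GP}.

Three results are singled out in \cite{AS}. The most general of them determines
the order of $ex(n,T,H)$ for every pair of trees, and it is our main subject. The
exponent is described in terms of the following construction.

\begin{definition}
Let $U\subseteq V(T)$. The $(U,k)$ blow-up of $T$ is formed from $k$ disjoint
copies of $T$ by identifying, for each $u\in U$, the $k$ copies of $u$. If $H$
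has $h$ vertices, $m(T,H)$ is the largest number of components of $T\setminus U$
over all $U$ for which the $(U,h)$ blow-up of $T$ is $H$-free.
\end{definition}

If $T$ contains $H$ then $ex(n,T,H)=0$ and no set $U$ qualifies. Otherwise
$U=V(T)$ qualifies, so $m(T,H)$ is defined.

\begin{theorem}\label{thm:main}
Let $H$ be a tree on $h\ge 2$ vertices, let $T$ be any $H$-free graph on $t$
vertices, and put $m=m(T,H)$. Then for all $n\ge t$,
$$
\lfloor n/t\rfloor^{m}\ \le\ ex(n,T,H)\ \le\ t^t\,h^{2t(t-1)}\,n^m .
$$
\end{theorem}

As $m\le t$, this gives $c_1(t,h)n^m\le ex(n,T,H)\le c_2(t,h)n^m$. When $T$ is a
tree this is the theorem of Alon and Shikhelman, who find a blow-up in the host
graph by an induction on $m+t$ with several cases. English and Spiro
\cite{ES1,ES2} treat trees $T$, and any forbidden family containing a forest, by
means of a new Helly-type theorem. Related estimates for sparse graph classes are
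due to Huynh and Wood \cite{HW}.

The estimate $\Theta(n^m)$ for arbitrary $T$ was proved by Letzter \cite{Le},
and hers is the work closest to ours. We keep her outline: make the copies of $T$
partite (as in \cite{AS}), read off $U$ from the source components of a digraph
on $V(T)$, and show that if the blow-up contains $H$ then so does the host graph.
To carry it out, Letzter runs an iterative cleaning procedure with a hierarchy of
degree thresholds. It produces a nested sequence of subgraphs, in which she finds
systems of partly disjoint copies of $T$ and then embeds $H$ by induction.

Two changes remove all of these steps. First, we replace bounded degree by exact
functional dependence, which is transitive, and select a single family of copies
by maximizing one quantity. The maximality says precisely that the image of one
vertex either determines the image of another or is of little use in guessing it.
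Second, we embed $H$ by a stationary random walk on this family. Any collision in
the walk amounts to a successful guess, so a union bound finishes the proof.
Passing to a homogeneous subfamily is in the spirit of F\"uredi's delta-system
method \cite{Fu}. Tree-indexed walks \cite{BP} are a familiar tool, and random
walks are used in a similar way in \cite{CKLL,GJN}. No result of these papers is
needed here.

The second theorem of \cite{AS} on forbidden trees has a separate proof there,
but it follows from Theorem \ref{thm:main} in a few lines. Let $\alpha(T)$ be the
independence number of $T$. An edge cover is a set $\Gamma$ of edges meeting all
vertices, and $U$ is a $U(\Gamma)$-set if $T\setminus U$ has $|\Gamma|$
components, each meeting exactly one edge of $\Gamma$.

\begin{theorem}[\cite{AS}]\label{thm:bip}
For a bipartite graph $T$ and a tree $H$ on $h$ vertices, these statements are
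equivalent.
\begin{enumerate}
\item $ex(n,T,H)=\Theta(n^{\alpha(T)})$.
\item Every minimum edge cover $\Gamma$ of $T$ has a $U(\Gamma)$-set $U$ whose
$(U,h)$ blow-up is $H$-free.
\item Some minimum edge cover has such a set.
\end{enumerate}
\end{theorem}

For completeness we also prove the other two results singled out in \cite{AS}.
Here the methods are standard and the savings are more modest.

\begin{theorem}[\cite{AS}]\label{thm:kst}
If $m\ge2$, $s\ge 2m-2$ and $t\ge (s-1)!+1$ are fixed, then
$ex(n,K_m,K_{s,t})=\Theta\big(n^{m-\binom m2/s}\big)$.
\end{theorem}

Our lower bound uses the same graphs as \cite{AS}, but needs neither their
spectrum nor a counting theorem for pseudo-random graphs.

\begin{proposition}\label{prop:c5}
$ex(n,K_3,C_5)\le \frac{\sqrt2}{3}n^{3/2}+n$.
\end{proposition}

This implies the bound $(\frac{\sqrt3}{2}+o(1))n^{3/2}$ of \cite{AS}. Longer
arguments give smaller constants; see \cite{EGMS,EM}.

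Section \ref{sec:tree} contains the proofs of Theorems \ref{thm:main} and
\ref{thm:bip}. Theorem \ref{thm:kst} is proved in Section \ref{sec:kst} and
Proposition \ref{prop:c5} in Section \ref{sec:c5}. These three sections are
independent of each other. Section \ref{sec:end} collects some remarks.

\section{Excluding a tree}\label{sec:tree}

\subsection{Proof of Theorem \ref{thm:main}}

Let $G$ be an $H$-free graph on $n$ vertices with $N>0$ copies of $T$. Give the
vertices of $G$ independent, uniformly random labels from $V(T)$. Call an
embedding $f:V(T)\to V(G)$ of $T$ \emph{proper} if $f(v)$ has label $v$ for every
$v$. Each embedding is proper with probability $t^{-t}$, so we may fix a
labelling for which the family $\cF_0$ of proper embeddings has at least
$N/t^t$ members.

Say that $u$ \emph{determines} $v$ in a family $\cF\subseteq\cF_0$ if any two
members of $\cF$ that agree at $u$ also agree at $v$. This relation on $V(T)$ is
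reflexive and transitive, and it is inherited by subfamilies. Let $d(\cF)$ count
the ordered pairs $(u,v)$ of distinct vertices such that $u$ determines $v$ in
$\cF$.
\begin{center}
\emph{Fix a family $\cF\subseteq\cF_0$ that maximizes $|\cF|\,h^{2d(\cF)}$.}
\end{center}
Comparison with $\cF_0$ shows that
\begin{equation}\label{eq:size}
N\le t^t|\cF_0|\le t^t h^{2t(t-1)}|\cF| .
\end{equation}
From now on, ``determines'' refers to $\cF$.

\begin{lemma}\label{lem:guess}
Suppose $u$ does not determine $v$, and let $f$ be uniform in $\cF$. Then every
function $g:V(G)\to V(G)$ satisfies $\Pr[f(v)=g(f(u))]\le h^{-2}$.
\end{lemma}

\begin{proof}
In the subfamily $\cF'=\{f\in\cF: f(v)=g(f(u))\}$ the vertex $u$ does determine
$v$. Hence $d(\cF')\ge d(\cF)+1$, and maximality gives $|\cF'|\le h^{-2}|\cF|$.
\end{proof}

Call a vertex of $T$ a \emph{source} if it determines every vertex that
determines it. As in any finite preorder, every vertex is determined by some
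source, and only sources can determine a source. Let $U$ be the set of vertices
that are not sources.

\begin{lemma}\label{lem:count}
If $T\setminus U$ has $c$ components, then $|\cF|\le n^c$.
\end{lemma}

\begin{proof}
Every subgraph of $G$ has a vertex of degree less than $h$, since otherwise $H$
could be embedded greedily. So we can order $V(G)$ in such a way that each vertex
has at most $h-1$ later neighbors.

Let $uv$ be an edge of $T\setminus U$, named so that $f(v)$ is later than $f(u)$
for at least half of the members $f$ of $\cF$. For some $j\le h-1$, the vertex
$f(v)$ is the $j$-th later neighbor of $f(u)$ for a fraction at least
$\frac1{2(h-1)}>h^{-2}$ of $\cF$. By Lemma \ref{lem:guess}, $u$ determines $v$.
Since $v$ is a source, $v$ also determines $u$.

Thus any two vertices in a component of $T\setminus U$ determine each other. The
values of $f\in\cF$ at $c$ vertices, one from each component, therefore fix its
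values at all sources, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem:walk}
The $(U,h)$ blow-up of $T$ is $H$-free.
\end{lemma}

\begin{proof}
Suppose that $H$ is a subgraph of the blow-up. Root $H$ and list its vertices
$x_1,\dots,x_h$ with parents before children. Let $v_i$ be the vertex of $T$ of
which $x_i$ is a copy.

Choose $f_1,\dots,f_h\in\cF$ in turn, starting with a uniform $f_1$. For $i>1$,
let $x_p$ be the parent of $x_i$.
\begin{itemize}
\item If $v_p\notin U$, put $f_i=f_p$.
\item If $v_p\in U$, choose $f_i$ uniformly among the members of $\cF$ that agree
with $f_p$ at $v_p$.
\end{itemize}
Both steps preserve the uniform distribution, so every $f_i$ is uniform in $\cF$.
Define $\psi(x_i)=f_i(v_i)$. In both cases $\psi(x_p)=f_i(v_p)$, and $v_pv_i$ is
an edge of $T$, so $\psi$ maps the edges of $H$ to edges of $G$.

We claim that $\Pr[\psi(x_i)=\psi(x_j)]\le h^{-2}$ for all $i\ne j$. As
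$\psi(x_i)$ has label $v_i$, we may assume that $v_i=v_j=v$. Then $v\notin U$,
and $x_i,x_j$ lie in different copies of a component of $T\setminus U$. Hence
they lie in different components of the forest $H\setminus U$. Let $x_a$ and
$x_b$ be the first vertices of these two components, with $a<b$, say. The
embedding does not change within a component, so the event in question is
$f_a(v)=f_b(v)$. The parent of $x_b$ is a vertex $u\in U$, and $u$ does not
determine the source $v$.

Let $g(y)$ be a most frequent value of $f(v)$ among the $f\in\cF$ with $f(u)=y$.
Condition on $f_1,\dots,f_{b-1}$. This fixes both $f_a(v)$ and $y=f_b(u)$, and
leaves $f_b$ uniform in $\{f\in\cF:f(u)=y\}$. So $f_b(v)$ is no more likely to
equal $f_a(v)$ than to equal $g(y)$. Averaging, and applying Lemma
\ref{lem:guess} to the uniform $f_b$, we get
$$
\Pr[f_b(v)=f_a(v)]\le\Pr[f_b(v)=g(f_b(u))]\le h^{-2},
$$
as claimed. Since $\binom h2h^{-2}<1$, some outcome $\psi$ is injective. Then $G$
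contains $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:walk} shows that $c\le m$. The upper bound now follows from
(\ref{eq:size}) and Lemma \ref{lem:count}.

For the lower bound, take a set $U$ attaining $m(T,H)$ and let
$k=\lfloor n/t\rfloor$. The $(U,k)$ blow-up has at most $n$ vertices. It is
$H$-free, because a copy of $H$ would meet at most $h$ of the copies of
$T\setminus U$, and so would lie in a $(U,h)$ blow-up. Choosing one of the $k$
copies of each of the $m$ components gives $k^m$ copies of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bip}}

If $T$ contains $H$ then all three statements fail, so assume that it does not.
By Theorem \ref{thm:main}, statement 1 says that $m(T,H)=\alpha(T)$. One vertex
from each component of $T\setminus U$ forms an independent set, so always
$m(T,H)\le\alpha(T)$. We use K\"onig's theorem \cite[Theorem 7.3]{BM}: a minimum
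edge cover of a bipartite graph $T$ without isolated vertices has $\alpha(T)$
edges.

$1\Rightarrow2$. Take $U$ attaining $m(T,H)=\alpha(T)$, and any minimum edge
cover $\Gamma$. Each of the $|\Gamma|$ components of $T\setminus U$ meets an edge
of $\Gamma$, and no edge meets two components. So each component meets exactly
one edge of $\Gamma$, and $U$ is a $U(\Gamma)$-set.

$2\Rightarrow3$ is immediate.

$3\Rightarrow1$. The given set $U$ shows that $m(T,H)\ge|\Gamma|=\alpha(T)$.
\hfill$\Box$

\section{Excluding a complete bipartite graph}\label{sec:kst}

Theorem \ref{thm:kst} is the combination of the next two lemmas, as its
hypotheses imply $t\ge s\ge m$. Implied constants depend only on $s$ and $t$.

\begin{lemma}
If $t\ge s\ge m\ge1$, then $ex(n,K_m,K_{s,t})=O\big(n^{m-\binom m2/s}\big)$.
\end{lemma}

\begin{proof}
Use induction on $m$, the case $m=1$ being trivial. By the
K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a $K_{s,t}$-free graph on $k$
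vertices has $O(k^{2-1/s})$ edges. So the vertices of an $n$-vertex
$K_{s,t}$-free graph can be ordered so that each has at most $D=O(n^{1-1/s})$
later neighbors. These neighbors span no $K_{s-1,t}$. Counting copies of $K_m$ by
their first vertex, we get at most
$$
n\cdot O\Big(D^{\,m-1-\binom{m-1}2/(s-1)}\Big)=O\big(n^{m-\binom m2/s}\big)
$$
of them.
\end{proof}

For the lower bound let $q$ be a prime, put $Q=q^{s-1}$, and let
$\nu(Z)=Z^{(Q-1)/(q-1)}$ be the norm from $\F_Q$ to $\F_q$. The projective norm
graph has vertex set $V=\F_Q\times\F_q^*$, with $(A,a)$ adjacent to $(B,b)$ when
$\nu(A+B)=ab$. Alon, R\'onyai and Szab\'o \cite{ARS} proved that it contains no
$K_{s,(s-1)!+1}$. This is the only property that we quote. Direct counts of
triangles and common neighborhoods in this graph appear in \cite{KMV,BMRS}, and
the passage from common neighborhoods to edge distribution below is a standard
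argument going back to Thomason \cite{Th}.

\begin{lemma}
If $m\ge2$, $s\ge2m-2$ and $t\ge(s-1)!+1$, then
$ex(n,K_m,K_{s,t})=\Omega\big(n^{m-\binom m2/s}\big)$.
\end{lemma}

\begin{proof}
Keep the loops of the norm graph for now. Every vertex has $d=Q-1$ neighbors.
With $p=1/(q-1)$, two distinct vertices $(A,a),(B,b)$ have at most $pd$ common
neighbors. Indeed, if $A=B$ they have none. If $A\ne B$, a common neighbor
$(X,x)$ is determined by $Z=(A+X)/(B+X)$, which is a root of $Z^{pd}=a/b$.

For $W\subseteq V$ let $d_W(v)$ be the number of neighbors of $v$ in $W$. Then
$\sum_v d_W(v)=d|W|$ and $\sum_v d_W(v)^2\le d|W|+pd|W|^2$. Since $p|V|=Q=d+1$,
$$
\sum_{v\in V}\big(d_W(v)-p|W|\big)^2\le d|W|+p|W|^2\le 2Q|W| .
$$
Suppose that $|W|\ge4\sqrt Q/p$. Then at most $8Q/(p^2|W|)\le|W|/2$ vertices have
$d_W(v)<p|W|/2$. Hence at least half of the vertices of $W$ have at least
$p|W|/2-1\ge p|W|/4$ neighbors in $W$ other than themselves.

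Start with $W_0=V$. For $j=0,\dots,m-2$, choose such a vertex in $W_j$ and let
$W_{j+1}$ be the set of its other neighbors in $W_j$. Finally choose any vertex
of $W_{m-1}$. We have $|W_j|\ge(p/4)^j|V|=\Omega(q^{s-j})$. For large $q$ the
condition $|W_j|\ge4\sqrt Q/p$ holds whenever $j\le m-2$, because then
$s-j\ge s/2+1$, while $\sqrt Q/p<q^{(s+1)/2}$. We obtain
$\Omega\big(\prod_{j<m}q^{s-j}\big)=\Omega\big(q^{ms-\binom m2}\big)$ ordered
copies of $K_m$, none using a loop. To finish, take a prime $q$ between
$n^{1/s}/2$ and $n^{1/s}$, delete the loops and add isolated vertices.
\end{proof}

\section{Excluding a pentagon}\label{sec:c5}

\begin{proof}[Proof of Proposition \ref{prop:c5}]
Consider a $C_5$-free graph on $n$ vertices with $\tau$ triangles. We may assume
that every edge is in a triangle. Let $d$ be the average degree. A neighborhood
contains no path with three edges, so its components are stars and triangles, and
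it has no more edges than vertices. Therefore $3\tau\le nd$.

As observed by Ergemlidze and Methuku \cite{EM}, non-adjacent vertices $u,v$ have
at most two common neighbors. For if $x,y,z$ are three of them, take a triangle
$uxw$. Then $w\ne v$, we may assume that $w\ne y$, and $uwxvy$ is a pentagon.

Counting ordered paths with two edges, and using convexity, gives
$nd(d-1)\le2n^2+6\tau\le2n^2+2nd$. Hence $d\le\sqrt{2n}+3$, and
$\tau\le nd/3\le\frac{\sqrt2}3n^{3/2}+n$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\begin{itemize}
\item Like Letzter's argument, the proof of Theorem \ref{thm:main} does not find
the blow-up itself in $G$. It only transfers a tree from the blow-up to $G$,
which is all that the theorem requires. The stronger conclusion for trees $T$ is
obtained in \cite{AS,ES2}.

\item The factor $h^{2t(t-1)}$ can be replaced by $h^{4e(T)}$. Let $d(\cF)$ count
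only adjacent pairs, so that Lemma \ref{lem:guess} holds for adjacent pairs.
Define sources by the preorder generated by the adjacent pairs $(u,v)$ in which
$u$ determines $v$. The proof of Lemma \ref{lem:count} is unchanged, and shows
that the vertices $v$ and $v_b$ in the proof of Lemma \ref{lem:walk} determine
each other. Thus $f_a(v)=f_b(v)$ implies $f_a(v_b)=f_b(v_b)$, and the guessing
argument applies to the edge $uv_b$. In particular, for two trees,
$ex(n,T,H)\le t^th^{4(t-1)}n^m$.

\item For a fixed $T$, our constant is polynomial in $h$. Its degree must be at
least $t-1$ in general: when $T=K_t$ and $h>t$ we have $m=1$, and one can take
disjoint cliques of size $h-1$. Does a bound of the form $C(t)h^{O(t)}n^m$ hold
for every graph $T$?
\end{itemize}

\end{document}
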